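\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\nn}{\mathfrak n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}{\overline{\mathbb E}}

\begin{document}
\title[Uniform in time estimates without decay of derivatives]{Uniform in time estimates for the Euler method for elliptic SDEs without decay of derivatives, and the sharp moment condition}
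\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crisan, Dobson and Ottobre proved that the Euler scheme for a uniformly elliptic SDE has weak order one, uniformly in time, if i) the derivatives of the semigroup decay exponentially fast and ii) suitable moments of the scheme stay bounded. We show that i) can be removed when the moment in ii) is a stretched exponential one. No contraction, Lyapunov or mixing condition is put in its place, and for $t\ge1$ the estimate holds in total variation. For bounded coefficients we find exactly which moments suffice: for concave, superlogarithmic $\psi$, a uniform bound on $\E e^{\psi(|Y|)}$ guarantees order one if and only if $\psi(\psi(R))/\log R\to\infty$. In particular, bounds on all polynomial moments guarantee no positive order. The proof rests on an integrated derivative estimate for non-reversible diffusion semigroups which needs no spectral gap.

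\smallskip\noindent
{\sc AMS Classification (MSC 2020).} 65C30, 60H10, 60H35, 47D07, 60J60.
\end{abstract}
\maketitle

\section{Introduction}
Let $X_t$ solve the It\^o stochastic differential equation (SDE) in $\R^N$
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt2\,\sigma(X_t)\,dB_t,\qquad X_0=x,
\end{equation}
with smooth coefficients. Its Euler approximation $Y_t=Y^\delta_t$ with step $\delta$ is given by $Y_0=x$ and
\[
Y_t=Y_{t_n}+b(Y_{t_n})(t-t_n)+\sqrt2\,\sigma(Y_{t_n})(B_t-B_{t_n}),\qquad t_n=n\delta\le t\le t_{n+1}.
\]
The subject of this paper is the estimate
\begin{equation}\label{uit}
\sup_{t\ge0}|\E\varphi(X_t)-\E\varphi(Y^\delta_t)|\le K\delta\,\|\varphi\|_{C^4_b}.
\end{equation}
Crisan, Dobson and Ottobre \cite[Theorem 3.2]{CDO} proved \eqref{uit} for uniformly elliptic SDEs whose coefficients and their first two derivatives grow polynomially. They make two further assumptions:

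\smallskip
{\bf i)} the derivatives of orders one to four of $\cP_tf(x)=\E_xf(X_t)$ are bounded by $u(x)e^{-\lambda_0t}\|f\|_{C^4_b}$, for some function $u$ and some $\lambda_0>0$;

\smallskip
{\bf ii)} certain polynomial moments of $Y^\delta$, weighted by $u$, are bounded uniformly in time.

\smallskip\noindent
They also show that ii) alone does not give \eqref{uit} \cite[Example 6.7]{CDO}. That example is not elliptic, so it does not decide whether i) is needed in their theorem. We answer this question as follows.

\begin{itemize}[leftmargin=*]
\item If $\E\exp(c|Y^\delta_{t_n}|^\alpha)$ is bounded in $n$ and in small $\delta$, for some $c,\alpha>0$, then \eqref{uit} holds without i). The $C_b^4$ norm can be replaced by the $C^2_b$ norm, and for $t\ge1$ by the supremum norm (Corollary \ref{cor}).
\item Suppose only that the SDE has an invariant law with such a moment. Then the uniform in time error in total variation \emph{equals}, up to $O(\delta)$, the largest mass that the scheme ever puts outside a certain large ball. A scheme restarted on leaving a large ball has order one with neither i) nor ii) (Theorem \ref{main}).
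\item A stronger than polynomial moment is unavoidable. For bounded coefficients, a bound on $\E e^{\psi(|Y^\delta_{t_n}|)}$ suffices if $\psi(\psi(R))/\log R\to\infty$. Otherwise it guarantees no positive order, already in dimension two (Theorem \ref{counter}).
\end{itemize}

The earlier uniform in time results that we know of rely on quantitative stability of the dynamics. The classical works \cite{TT,MSH} use Lyapunov conditions. Angeli, Crisan and Ottobre \cite{ACO} extend the criterion i)--ii) to other schemes, and Schuh and Souttar \cite{SS} replace i) by exponential contraction in a probability metric. Under a Lyapunov condition and Wasserstein contraction, Pag\`es and Panloup \cite{PP} obtain total variation bounds for decreasing steps, of order one for additive noise and $1-\varepsilon$ for multiplicative noise. Wasserstein bounds for superlinear, non-contractive equations are given in \cite{LWWZ}. For subgeometric Langevin dynamics, \cite{AST} uses a finite-horizon Girsanov bound, and \cite{BMR} studies the Euler chain at a fixed step. Our assumptions allow infinitely many wells of unbounded depth (Example \ref{ex}).

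The main new ingredient is that a weak form of i) is automatic. If the invariant law $\pi$ has light enough tails then, for $j=1,2,3$ and $t\ge2$,
\[
\int|\nabla^j\cP_tf|\,d\pi\le \frac{C\|f\|_\infty}{t\log^2t}.
\]
The right-hand side is integrable in time, which is what the error analysis needs. Roughly speaking, gradients survive for a long time only on high barriers, where $\pi$ is small. A finite-state relative of this phenomenon is the stability of stationary distributions under entrywise relative perturbations \cite{OC,TVW}.

Several tools are borrowed. We use the error representation of \cite{TT,CDO}, weak Poincar\'e inequalities \cite{RW}, the truncation method for elliptic equations with $L^1$ data \cite{BG}, the derivation of sector conditions from cycle decompositions \cite{V,M}, and the Gaussian bounds of \cite{LM}. Order one for measurable test functions on a finite horizon goes back to \cite{BT}. Discarding paths that leave a large ball was proposed in \cite{MT}.

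Section \ref{s2} contains the assumptions and some local estimates, which are proved in Appendix \ref{app}. In Section \ref{s3} we state the main theorem and deduce it from two propositions. These are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} contains an example and the counterexample.

\section{Notation and Preliminaries}\label{s2}
We write $a=\sigma\sigma^T$, $\cL=b\cdot\nabla+a:\nabla^2$ and $\jp x=(1+|x|^2)^{1/2}$. The operator $\cL$ with coefficients frozen at $y$ is $\cL_{(y)}$, and $Q$ is the transition operator of the chain $(Y_{t_n})$. Balls $B(x,r)$ are closed, $\dtv(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$, and
\[
|\phi|_3=|\nabla\phi|+|\nabla^2\phi|+|\nabla^3\phi|.
\]
A \emph{gauge} is a continuous, increasing, concave function $\psi$ on $[0,\infty)$ with $\psi(0)=0$ and $\psi(r)/\log r\to\infty$. A gauge is subadditive, grows at most linearly, and satisfies $\psi(cr)\ge c\psi(r)$ for $c\le1$.

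\begin{hypothesis}\label{hyp}
\leavevmode
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item The SDE \eqref{sde} does not explode, and $a\ge\nu I$ for some $\nu>0$.
\item $|b|+|\sigma|\le C\jp x^p$ for some $p\ge0$, and the first and second derivatives of $b$ and $\sigma$ grow at most polynomially. We set $\kappa=2p+1$.
\item The SDE has an invariant probability measure $\pi$ with $\int e^{\psi(|x|)}d\pi<\infty$, where $\psi$ is a gauge such that
\begin{equation}\label{half}
\lim_{R\to\infty}\frac{\psi\big(\psi(R)^{1/\kappa}\big)}{\log R}=\infty .
\end{equation}
\end{enumerate}
\end{hypothesis}
Conditions (H1) and (H2) are parts (a) and (b) of \cite[Hypothesis 3.1]{CDO}. Every $\psi(r)=cr^\alpha$ with $c>0$ and $0<\alpha\le1$ satisfies \eqref{half}. Hypothesis \ref{hyp} is in force in Sections \ref{s2}--\ref{s5} unless we say otherwise.

Initial points lie in a fixed ball $B(0,r_0)$, $r_0\ge1$. The letter $w$ denotes a \emph{weight}, that is, a function $C\jp x^m$, and $w(S)$ is its value on $|x|=S$. Weights and constants $c,C$ may change from line to line. They never depend on $t$, $\delta$ or the test function, and the degrees $m$ do not depend on $r_0$. By (H3),
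\begin{equation}\label{tail}
\pi(|x|>S)\le Ce^{-\psi(S)},\qquad \int_{|x|>S}w\,d\pi\le Ce^{-\psi(S)/2}.
\end{equation}

\begin{lemma}\label{local}
Let $u_t=\cP_tf$ with $\|f\|_\infty\le1$, and let $0\le j\le3$.
\begin{enumerate}[(a)]
\item If $0<s\le1$ and $\partial_tv=\cL v+g$ in $\mathcal Z=(t-s^2,t]\times B(x,s)$, with $g$ independent of time, then
\[
s^j|\nabla^jv(t,x)|\le w(x)\Big(\frac1{|\mathcal Z|}\int_{\mathcal Z}|v|+s^2\|g\|_{C^2(B(x,s))}\Big).
\]
\item $|\nabla^ju_t|\le w\,(t\wedge1)^{-j/2}$ and $|\nabla^j\partial_tu_t|\le w\,(t\wedge1)^{-1-j/2}$. If $\|f\|_{C^2_b}\le1$, then $|\nabla u_t|+|\nabla^2u_t|\le w$ and $|\nabla^3u_t|\le w\,(t\wedge1)^{-1/2}$.
\item $\pi$ has a smooth density $\rho$, with $|\nabla\rho|\le w\rho$ and $\exp(-C\jp x^\kappa)\le\rho(x)\le w(x)$.
\item For $|x|\le r_0$ and $t\ge1/4$, the density $p_t$ of $X_t$ satisfies
\[
p_t\le C\rho,\qquad |\nabla p_t|+|\partial_tp_t|+|\nabla\partial_tp_t|\le w\rho .
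\]
\item If $U$ is smooth and $|U|+|\cL U|\le w$, then $\pi(w|\nabla^2U|)\le C$.
\item For $C_W$ large, $W(x)=\exp(-C_W\jp x^\kappa)$ satisfies $\cL W\ge W$ on $\{|x|\ge1\}$.
\end{enumerate}
\end{lemma}

\subsection*{Cells}
Let $\ell(x)=c\jp x^{-m}$ and $D_x=B(x,\ell(x))$. We take $c$ so small and $m$ so large that $\ell+|\nabla\ell|\le1/100$, and that $\rho$ and $W$ vary by at most a factor $2$ on the concentric dilate $20D_x$. Vitali's lemma gives balls $D_i=D_{z_i}$ which cover $\R^N$ and whose dilates $10D_i$ have bounded overlap. At most $w(S)$ of them meet $B(0,S)$. Fix a smooth partition of unity $(\chi_i)$ such that $\chi_i$ is supported in $2D_i$, $\chi_i\ge c$ on $\frac32D_i$, and $\|\chi_i\|_{C^2}\le w(z_i)$.

\subsection*{One step of the scheme}
Let $R=\delta^{-\theta}$. Only finitely many weights occur below, and their degrees do not depend on $\theta$. We choose $\theta\in(0,1)$ so small that all of them, including $\jp x^\kappa$ and $1/\ell$, are $O(\delta^{-1/20})$ on $B(0,2R)$. The step $\delta$ is always assumed small.

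We write $\nn$ for any quantity bounded by $C\exp(-c\delta^{-1/4})$, and call it \emph{negligible}. It remains negligible when multiplied by $\exp(CR^\kappa)$ or by a power of $1/\delta$.

For a standard Gaussian vector $\xi$ and $0<r\le\delta$, set
\[
\Phi_r(y)=y+rb(y)+\sqrt{2r}\,\sigma(y)\xi,\qquad
\Lambda_r\phi(y)=\E\big[(\cL_{(y)}\phi-\cL\phi)(\Phi_r(y))\big].
\]
The event $G=\{|\xi|\le\delta^{-1/8}\}$ has a complement of negligible probability. On $G$,
\begin{equation}\label{jump}
|\Phi_r(y)-y|+|\nabla\Phi_r(y)-I|+|\nabla^2\Phi_r(y)|\le\delta^{1/4}\le\ell(y)/4,\qquad |y|\le R .
\end{equation}

\begin{lemma}\label{step}
Let $\phi$ be smooth, with $|\nabla\phi|\le M_1w$ and $|\nabla^2\phi|\le M_2w$. For $|y|\le R$,
\begin{align}
|\Lambda_r\phi(y)|&\le\delta\,w(y)\sup_{D_y}|\phi|_3+(M_1+M_2)\nn,\label{step1}\\
|\Lambda_r\phi(y)|&\le M_1w(y).\label{step2}
\end{align}
Moreover $QW-W\ge\delta W/2$ on $\{1\le|y|\le R\}$.
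\end{lemma}

\section{Uniform in time convergence of the Euler scheme}\label{s3}
Define a radius and the corresponding \emph{escaped mass} by
\[
r_\delta=\theta\,\psi(\delta^{-\theta})^{1/\kappa},\qquad \mm(\delta)=\sup_{n\ge0}\PP\big(|Y^\delta_{t_n}|>r_\delta\big).
\]
The \emph{restarted scheme} $\widehat Y_n$ starts at $x$ and makes Euler steps, except that a step which would land outside $B(0,\delta^{-\theta})$ lands at the origin instead.

\begin{theorem}\label{main}
Let Hypothesis \ref{hyp} hold. There is $\theta>0$ with the following property. For every $r_0$ there are $K,\delta_0>0$ such that, for $|x|\le r_0$, $\delta\le\delta_0$ and $\varphi\in C^2_b(\R^N)$,
\begin{gather}
\Big|\sup_{t\ge1}\dtv(X_t,Y^\delta_t)-\mm(\delta)\Big|\le K\delta,\label{m1}\\
\sup_{t\ge0}|\E\varphi(X_t)-\E\varphi(Y^\delta_t)|\le\big(K\delta+2\mm(\delta)\big)\|\varphi\|_{C^2_b},\label{m2}\\
\sup_{t_n\ge1}\dtv(X_{t_n},\widehat Y_n)\le K\delta.\label{m3}
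\end{gather}
\end{theorem}

\begin{corollary}\label{cor}
Assume only \textup{(H1)}, \textup{(H2)} and, for the given initial point,
\begin{equation}\label{mom}
\sup_{\delta\le\delta_1}\ \sup_{n\ge0}\ \E\exp\psi(|Y^\delta_{t_n}|)<\infty
\end{equation}
for some $\delta_1>0$ and some gauge $\psi$ satisfying \eqref{half}. Then there is $K$ such that, for all $\delta>0$,
\[
\sup_{t\ge1}\dtv(X_t,Y^\delta_t)\le K\delta,\qquad
\sup_{t\ge0}|\E\varphi(X_t)-\E\varphi(Y^\delta_t)|\le K\delta\|\varphi\|_{C^2_b}.
\]
\end{corollary}

\begin{note}\label{comments}
We comment on the scope of these results.
\begin{itemize}[leftmargin=*]
\item By \eqref{m1}, order one in total variation holds if and only if $\mm(\delta)=O(\delta)$. If (H3) holds with $\psi(r)=cr^\alpha$, then $r_\delta$ is a negative power of $\delta$. One polynomial moment of the scheme, of high enough order, is then sufficient.
\item For $p<1$, and so for bounded coefficients, Theorem \ref{main} contains \cite[Theorem 3.2]{CDO} in the following sense: i) implies (H3). Indeed i) gives $|\partial_t\cP_tf(x)|\le Ce^{-\lambda_0t}\|f\|_{C^4_b}$. Taking for $f$ a smoothed indicator, we get
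\[
\PP(|X_t|>r+1)\le\PP(|X_s|>r)+Ce^{-\lambda_0s},\qquad t\ge s.
\]
The function $F=\exp\jp x^{1-p}$ satisfies $\cL F\le CF$, so $\PP(|X_s|>r)\le C\exp(Cs-r^{1-p})$. The choice $s=t\wedge cr^{1-p}$ gives $\sup_t\PP(|X_t|>r)\le C\exp(-cr^{1-p})$. Hence (H3) holds with $\psi(r)=cr^{1-p}$. The bound \eqref{uit} then forces $\mm(\delta)=O(\delta)$, and \eqref{m1} upgrades it to total variation. For $p\ge1$, the theorem of \cite{CDO} may also apply to equations with polynomial tails, which ours does not cover.
\item Order one is optimal already for the Ornstein--Uhlenbeck process, and ellipticity cannot simply be dropped, by \cite[Example 6.7]{CDO}. We prove that \eqref{half} is sharp for $p=0$. We do not claim that $\kappa=2p+1$ is optimal for $p>0$.
\end{itemize}
\end{note}

The following two propositions play the roles of i) and ii).

\begin{prop}\label{der}
There is $c_0>0$ such that, for $\|f\|_\infty\le1$, $t\ge2$ and every weight $w$,
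\begin{gather}
\operatorname{Var}_\pi(\cP_tf)\le C\beta(t),\qquad \beta(t):=\exp\big(-\psi(c_0(\log t)^{1/\kappa})\big),\label{mix}\\
\sum_iw(z_i)\,\pi(D_i)\sup_{3D_i}|\cP_tf|_3\le\frac C{t\log^2t}.\label{decay}
\end{gather}
\end{prop}

\begin{prop}\label{dom}
For $|x|\le r_0$ and all $n$ and $i$, we have $\PP(\widehat Y_n\in D_i)\le C\pi(D_i)$.
\end{prop}

Let $T$ be the smallest multiple of $\delta$ above $e^{\psi(R)/2}$, and let $\tau=\min\{n:|Y_{t_n}|>R\}$. The two schemes agree before step $\tau$. Proposition \ref{dom}, \eqref{tail} and \eqref{jump} give
\begin{equation}\label{exit}
\PP(t_\tau\le3T)\le\frac{3T}\delta\big(Ce^{-\psi(R)}+\nn\big)\le C\delta .
\end{equation}
We first treat times up to $3T$.

\begin{lemma}\label{horizon}
For $|x|\le r_0$ and $t\le3T$, we have $|\E\varphi(X_t)-\E\varphi(Y_t)|\le C\delta\|\varphi\|_{C^2_b}$. If also $t\ge1$, then $\dtv(X_t,Y_t)\le C\delta$.
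\end{lemma}

\begin{proof}
Let $\varphi\in C^2_b$ with $\|\varphi\|_\infty\le1$. Put $u_s=\cP_s\varphi$ and $\mu_k=\PP(Y_{t_k}\in\cdot\,,\tau>k)$, and write each time as $s=t_k+r$ with $0\le r<\delta$. Apply It\^o's formula to $u_{t-s}(Y_s)$ up to time $t\wedge t_\tau$. With \eqref{exit}, this gives
\begin{equation}\label{rep}
\E\varphi(Y_t)-\E\varphi(X_t)=\int_0^t\mu_k(\Lambda_ru_{t-s})\,ds+O(\delta).
\end{equation}
We have $\mu_k(D_i)\le C\pi(D_i)$, and $T\nn$ is negligible. By \eqref{step1}, \eqref{decay} and Lemma \ref{local}(b), the times with $t-s\ge1/8$ therefore contribute $O(\delta)$. For the other times the integrand is at most $C\delta(t-s)^{-1/2}\|\varphi\|_{C^2_b}$. This proves the first claim.

Now let $t\ge1/2$ and $e(t)=\dtv(X_t,Y_t)$. We bound the part $t-s<1/8$ of \eqref{rep} using only $\|\varphi\|_\infty\le1$.

\emph{Step 1: replacing the law of the scheme.} By \eqref{step2}, the times with $t-s\le\delta^2$ contribute $O(\delta)$. For the remaining times, Lemma \ref{step} gives
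\[
\sup_{B(0,R)}|\Lambda_ru_{t-s}|\le w(R)\min\{(t-s)^{-1/2},\delta(t-s)^{-3/2}\}+\nn .
\]
The integral of this bound is at most $w(R)\sqrt\delta=o(\delta^{1/3})$. Let $q_k=\zeta p_{t_k}$, where $\zeta$ is a cutoff with bounded derivatives, equal to $1$ on $B(0,R-2)$ and supported in $B(0,R-1)$. The measure $\mu_k-q_k\,dy$ has total variation norm at most $2e(t_k)+C\delta$. Replacing $\mu_k$ by $q_k\,dy$ thus costs at most $C\delta+\delta^{1/3}\sup_{[t-1/7,t]}e$.

\emph{Step 2: a change of variables.} Let $q$ be supported in $B(0,R-1)$, with $|q|+|\nabla q|\le w\rho$. On $G$, by \eqref{jump}, $\Phi_r$ is a diffeomorphism of $B(0,R)$ onto its image. It maps the density $q$ to $\tilde q=(q/\det\nabla\Phi_r)\circ\Phi_r^{-1}$. So for $t-s\ge\delta^2$,
\begin{equation}\label{cv}
\int q\,\Lambda_ru_{t-s}=\int\big(\omega^a_r[q]:\nabla^2u_{t-s}+\omega^b_r[q]\cdot\nabla u_{t-s}\big)+\nn,
\end{equation}
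where $\omega^a_r[q]=\E[\tilde q\,(a\circ\Phi_r^{-1}-a);G]$, and $\omega^b_r$ is defined in the same way. On $G$, Taylor's formula gives
\begin{gather*}
a\circ\Phi_r^{-1}-a=-\sqrt{2r}\,(\sigma\xi\cdot\nabla)a+O(rw\jp\xi^2),\qquad
|\nabla(a\circ\Phi_r^{-1}-a)|\le\sqrt r\,w\jp\xi,\\
|\tilde q-q|\le\sqrt r\,w\rho\jp\xi,\qquad |\tilde q|+|\nabla\tilde q|\le w\rho .
\end{gather*}
The first line also holds for $b$. Since $\E[\xi;G]=0$,
\begin{equation}\label{om}
|\omega^a_r[q]|+|\omega^b_r[q]|\le\delta w\rho,\qquad|\nabla\omega^a_r[q]|\le\sqrt\delta\,w\rho .
\end{equation}
Take $q=q_k$, as Lemma \ref{local}(d) allows. The $\omega^b$ term of \eqref{cv} is $O(\delta(t-s)^{-1/2})$, so it contributes $O(\delta)$. After an integration by parts the $\omega^a$ term is $O(\sqrt\delta(t-s)^{-1/2})$. Its contribution from $t-s\le\delta$ is therefore $O(\delta)$ too.

\emph{Step 3: summation by parts.} It remains to treat the $\omega^a$ term for $\delta<t-s<1/8$. Fix $r$, and let $k_1\le k\le k_2$ be the indices for which $s_k=t-t_k-r$ lies in $(\delta,1/8)$. Put $U_k=\delta\sum_{l=k}^{k_2}u_{s_l}$. By Lemma \ref{local}(b),
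\[
|\delta\cL u_{s_l}-(u_{s_l+\delta}-u_{s_l})|\le w\,\delta^2s_l^{-2}.
\]
Summing over $l$ gives $|U_k|+|\cL U_k|\le w$, so $\pi(w|\nabla^2U_k|)\le C$ by Lemma \ref{local}(e). Now
\[
\delta\sum_k\omega^a_r[q_k]:\nabla^2u_{s_k}
=\omega^a_r[q_{k_1}]:\nabla^2U_{k_1}+\sum_{k>k_1}\omega^a_r[q_k-q_{k-1}]:\nabla^2U_k .
\]
By Lemma \ref{local}(d), the bound \eqref{om} applies to $(q_k-q_{k-1})/\delta$. The right-hand side thus has integral $O(\delta)$ over $\R^N$. Dividing by $\delta$ and integrating over $r\in[0,\delta)$, we get a contribution $O(\delta)$.

We have shown that $e(t)\le C\delta+\delta^{1/3}\sup_{[t-1/7,t]}e$ for $1/2\le t\le3T$. Since $e\le1$, three iterations give $e(t)\le C\delta$ for $t\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\theta$ small enough that $r_\delta\le R$ and $C_W\jp{r_\delta}^\kappa\le\psi(R)/4$ for small $\delta$. Since $\log R=\theta\log(1/\delta)$, condition \eqref{half} and concavity give
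\begin{equation}\label{small}
e^{-\psi(r_\delta)}+\beta(T-1)^{1/2}+T^{-1/2}\le C\delta .
\end{equation}
By Lemma \ref{local}(d) and \eqref{mix}, for $t\ge T$ and $\|f\|_\infty\le1$,
\[
|\cP_tf(x)-\pi(f)|\le C\pi\big(|\cP_{t-1}f-\pi(f)|\big)\le C\delta .
\]
Together with Lemma \ref{horizon}, this shows that, for every initial point in $B(0,r_0)$,
\begin{equation}\label{window}
\dtv(X_t,\pi)\le C\delta\quad(t\ge T),\qquad \dtv(Y_t,\pi)\le C\delta\quad(T\le t\le3T).
\end{equation}

Let $t>3T$. Choose $m$ with $t-3T\le t_m\le t-2T$, and set $n=T/\delta$ and $\varsigma=\min\{k\ge m:|Y_{t_k}|\le1\}$. If $\varsigma<m+n$ then $t-t_\varsigma\in[T,3T]$. The strong Markov property and \eqref{window} give
\[
\dtv(Y_t,\pi)\le C\delta+\PP(\varsigma\ge m+n).
\]
Let $\widetilde W=(W-W_R)^+$, where $W_R$ is the value of $W$ on $|y|=R$. By Lemma \ref{step},
\[
Q\widetilde W-\widetilde W\ge\tfrac\delta2W\one_{\{|y|\le R\}}\qquad\text{for all }|y|\ge1 .
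\]
As $0\le\widetilde W\le1$, the expected number of $k\in[m,\varsigma)$ with $|Y_{t_k}|\le r_\delta$ is at most $2\delta^{-1}e^{\psi(R)/4}\le2\sqrt T/\delta$. Sorting the steps $m\le k<m+n$ according to whether $|Y_{t_k}|>r_\delta$, we get
\[
n\,\PP(\varsigma\ge m+n)\le n\,\mm(\delta)+2\sqrt T/\delta .
\]
Hence $\dtv(X_t,Y_t)\le C\delta+\mm(\delta)$ for $t>3T$. With Lemma \ref{horizon}, this proves \eqref{m2} and one half of \eqref{m1}.

Proposition \ref{dom} and \eqref{small} give $\sup_k\PP(|\widehat Y_k|>r_\delta)\le C\delta$. By \eqref{exit}, the same bound holds for $Y_{t_k}$ when $t_k<1$. For $t_k\ge1$, Lemma \ref{local}(d) gives $\PP(|Y_{t_k}|>r_\delta)\le\dtv(X_{t_k},Y_{t_k})+C\delta$. This proves the other half of \eqref{m1}.

Finally, by \eqref{exit}, Lemma \ref{horizon} also holds for $\widehat Y$ at grid times, and restarting can only increase $\widetilde W$. So the argument above applies to $\widehat Y$. Its escaped mass is $O(\delta)$, and \eqref{m3} follows.
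\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The coefficients are locally Lipschitz and $X$ does not explode. So, by localisation, $Y^\delta\to X$ in probability, uniformly on bounded time intervals. Fatou's lemma gives $\sup_t\E e^{\psi(|X_t|)}<\infty$, and the Krylov--Bogoliubov theorem gives (H3). By Markov's inequality and \eqref{small}, $\mm(\delta)\le Ce^{-\psi(r_\delta)}\le C\delta$. Now apply Theorem \ref{main}. Steps $\delta>\delta_0$ are covered by enlarging $K$.
\end{proof}

\section{Integrated derivative estimates for Markov semigroups}\label{s4}
This section proves Proposition \ref{der}. Let $\mathcal C$ be the class of smooth functions which, with their first two derivatives, grow at most polynomially. The stationary current $J=b\rho-\operatorname{div}(a\rho)$ is divergence free, and $|J|\le w\rho$. For $u,v\in\mathcal C$, integration by parts gives
\[
\pi(v\cL u)=-\pi(\nabla v\cdot a\nabla u)+\cA(u,v),\qquad \cA(u,v):=\int v\,J\cdot\nabla u\,dx=-\cA(v,u).
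\]
In particular $\pi(\cL u)=0$ and $\cE(u):=\pi(\nabla u\cdot a\nabla u)=-\pi(u\cL u)$.

The Poincar\'e constant of $\pi$ on a large ball may be exponentially large. In contrast, the constants in the next two lemmas are polynomial.

\begin{lemma}\label{L1}
Let $v\in\mathcal C$, and let $\bar v$ be its Lebesgue mean on $D_x$. Then
\[
\int_{D_x}|v-\bar v|\le w(x)\,\pi(|\cL v|)/\rho(x).
\]
\end{lemma}
\begin{proof}
Let $M=\pi(|\cL v|)/\rho(x)$. Subtracting a constant, assume that $0$ is a median of $v$ on $D_x$. For $k>0$ take a smooth convex $F$ with $F''$ bounded, $F''\ge1$ on $[-k,k]$ and $|F'|\le2k$. From $\pi(\cL F(v))=0$ we get $\pi(F''(v)\nabla v\cdot a\nabla v)\le2k\,\pi(|\cL v|)$. So the truncation $v_k=(-k)\vee v\wedge k$ satisfies $\int_{D_x}|\nabla v_k|^2\le CkM$.

The Sobolev--Poincar\'e inequality with some exponent $q=q(N)>2$ now gives
\[
k^2\,|D_x\cap\{|v|\ge k\}|^{2/q}\le w(x)\,kM .
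\]
Thus $|D_x\cap\{|v|\ge k\}|\le\min\{|D_x|,(wM/k)^{q/2}\}$. Integrating over $k$ gives $\int_{D_x}|v|\le wM$, which implies the claim.
\end{proof}

\begin{lemma}\label{sector}
If $u,v$ are smooth and supported in $B(0,S)$, then $|\pi(v\cL u)|\le w(S)\,\cE(u)^{1/2}\cE(v)^{1/2}$.
\end{lemma}
\begin{proof}
It is enough to bound $\cA(u,v)$. Let $u_i$ be the Lebesgue mean of $u$ on $D_i$, put $\tilde u=\sum u_i\chi_i$, and do the same for $v$. The matrix $J_{ij}=\cA(\chi_i,\chi_j)$ is antisymmetric and has zero row sums. Also $|J_{ij}|\le w(z_i)\pi(D_i)$, and $J_{ij}=0$ unless $2D_i$ meets $2D_j$. The Poincar\'e inequality on the balls $10D_i$, on which $\rho$ varies by at most a factor $2$, yields
\begin{equation}\label{disc}
\pi\big(|u-\tilde u|^2+|\nabla\tilde u|^2\big)+\sum_{i,j}|J_{ij}|(u_i-u_j)^2\le w(S)\cE(u).
\end{equation}
In the identity
\[
\cA(u,v)=\cA(u,v-\tilde v)-\cA(\tilde v,u-\tilde u)+\sum_{i,j}J_{ij}u_iv_j ,
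\]
the first two terms are controlled by \eqref{disc} and $|J|\le w\rho$.

For the sum, merge into a single index all $i$ such that $D_i$ misses $B(0,S)$; for these, $u_i=v_i=0$. This leaves $n\le w(S)$ indices. It preserves the sum, antisymmetry, zero row sums and \eqref{disc}. The flow $(J_{ij}^+)$ has equal inflow and outflow at every index. It is therefore a combination of unit flows along simple cycles $\gamma$, with coefficients $c_\gamma\ge0$. Hence
\[
\sum_{i,j}J_{ij}u_iv_j=\sum_\gamma c_\gamma\sum_{(i,j)\in\gamma}(u_iv_j-u_jv_i)
=\sum_\gamma c_\gamma\sum_{(i,j)\in\gamma}(u_i-u_j)(v_i+v_j-2v_\gamma),
\]
where $v_\gamma$ is the value of $(v_i)$ at any one vertex of $\gamma$. The last inner sum has modulus at most
\[
2n\Big(\sum_{(i,j)\in\gamma}(u_i-u_j)^2\Big)^{1/2}\Big(\sum_{(i,j)\in\gamma}(v_i-v_j)^2\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality over $\gamma$ and \eqref{disc} finish the proof.
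\end{proof}

\begin{proof}[Proof of Proposition \ref{der}]
By Lemma \ref{local}(b) we may assume that $t$ is large. Let $u_s=\cP_sf$ and $v_s=\partial_su_s=\cL u_s$. The functions $A(s)=\operatorname{Var}_\pi(u_s)$ and $\Gamma(s)=\pi(v_s^2)$ satisfy $A'=-2\cE(u_s)$ and $\Gamma'=-2\cE(v_s)$.

\emph{Step 1: the variance.} For $r\ge1$, the Poincar\'e inequality on $B(0,r)$, Lemma \ref{local}(c) and \eqref{tail} give $A(s)\le e^{Cr^\kappa}\cE(u_s)+Ce^{-\psi(r)}$. Averaging over $s\in[0,t]$,
\[
A(t)\le e^{Cr^\kappa}/t+Ce^{-\psi(r)}.
\]
Take $r=c_0(\log t)^{1/\kappa}$, with $c_0$ so small that $e^{Cr^\kappa}/t\le t^{-1/2}\le\beta(t)$. This proves \eqref{mix}.

\emph{Step 2: the time derivative.} Define $S$ by $\psi(S)=8\log t$. Multiply $u_s$ and $v_s$ by a cutoff equal to $1$ on $B(0,S)$ and supported in $B(0,S+1)$, and apply Lemma \ref{sector}. By \eqref{tail} the cutoff errors are $O(t^{-4})$. So for $s\ge1$,
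\[
\Gamma(s)\le w(S)\big(\cE(u_s)+t^{-4}\big)^{1/2}\big(\cE(v_s)+t^{-4}\big)^{1/2}.
\]
Let $I=\int_t^{2t}(s-t)\Gamma(s)\,ds$. We have $\int_t^{2t}\cE(u_s)\,ds\le A(t)$, and an integration by parts gives $\int_t^{2t}(s-t)^2\cE(v_s)\,ds\le I$. Hence
\[
I\le w(S)\,(A(t)+t^{-3})^{1/2}(I+t^{-1})^{1/2},
\]
and so $I\le w(S)\beta(t)$. Since $\Gamma$ is non-increasing,
\[
\gamma:=\Gamma(2t)^{1/2}\le w(S)\,\beta(t)^{1/2}/t .
\]

\emph{Step 3: the space derivatives.} For $s\ge2t$ we have $\pi(|\cL u_s|)\le\gamma$. The mean $\bar u_s$ of $u_s$ on $D_x$ thus satisfies $|\partial_s\bar u_s|\le w(x)\gamma/\rho(x)$. With Lemma \ref{L1},
\[
\int_{D_x}|u_s-\bar u_{2t+1}|\le w(x)\gamma/\rho(x),\qquad 2t\le s\le2t+1 .
\]
Lemma \ref{local}(a), on a cylinder of radius $\ell(x)$, gives $|u_{2t+1}|_3\le w\gamma/\rho$. Use this for the cells which meet $B(0,S)$, and $|u_{2t+1}|_3\le w$ for the others. At time $2t+1$ the sum in \eqref{decay} is then at most
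\[
w(S)\gamma+Ct^{-4}\le w(S)\beta(t)^{1/2}/t .
\]
By concavity $-\log\beta(t)\ge c\,\psi(\psi(S)^{1/\kappa})$, so \eqref{half} gives $w(S)\le C\beta(t)^{-1/4}$. Finally $\beta(t)^{1/4}\le C/\log^2t$, because $\psi$ is a gauge.
\end{proof}

\section{Estimates for the occupation measure of the scheme}\label{s5}
This section proves Proposition \ref{dom}. Only cells meeting $B(0,R)$ matter, and we consider no others. For these $\pi(D_i)\ge\exp(-CR^\kappa)$, so negligible terms are $O(\pi(D_i))$. The restarted scheme has the invariant probability measure
\[
\widehat\pi=\frac1{\E_0\tau}\,\E_0\sum_{k<\tau}\one_{\{Y_{t_k}\in\,\cdot\,\}}.
\]
Here $\E_0\tau<\infty$ by ellipticity. Also $\delta\,\E_0\tau\ge c$, as one sees by stopping $|Y_{t_k}|^2$ at the exit from $B(0,1)$.

\begin{lemma}\label{stat}
$\widehat\pi(D_i)\le C\pi(D_i)$.
\end{lemma}
\begin{proof}
Fix a smooth $h$ with $\one_{B(0,1)}\le h\le\one_{B(0,2)}$, and let
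\[
v(y)=\E_y\int_0^\infty\chi_i(X_s)\exp\Big(-\int_0^sh(X_r)\,dr\Big)ds\ \ge0 .
\]
For a large constant $C'$, Lemma \ref{local}(f) gives $(\cL-h)(C'-W)\le-W$. Hence $v\le\exp(CR^\kappa)$. The function $v$ solves $\cL v=hv-\chi_i$, and it belongs to $\mathcal C$ by Lemma \ref{local}(a). So $\pi(hv)=\pi(\chi_i)$, and
\[
\pi(|\cL v|)\le C\pi(D_i),\qquad \inf_{B(0,1)}v\le C\pi(D_i).
\]
For every $y$ we have $\|\chi_i\|_{C^2(D_y)}\le w(y)\pi(D_i)/\rho(y)$. On the fixed ball $B(0,5)$, the inhomogeneous Harnack inequality and the Schauder estimate therefore give $\|v\|_{C^2(B(0,3))}\le C\pi(D_i)$. Lemmas \ref{L1} and \ref{local}(a) now yield
\[
|v|_3\le w\,\pi(D_i)/\rho\qquad\text{and}\qquad|v|_3\le w\exp(CR^\kappa).
\]
By It\^o's formula, \eqref{jump} and \eqref{step1}, on $B(0,R)$ we have
\[
Qv-v=\int_0^\delta\big(\E[\cL v(\Phi_r)]+\Lambda_rv\big)dr
\le\delta\Big(-c\one_{D_i}+C\pi(D_i)+\delta\,\pi(D_i)\frac w\rho\Big).
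\]
On the other hand $\widehat\pi(Qv-v)\ge-v(0)/\E_0\tau\ge-C\delta\pi(D_i)$.

Let $M=\max_j\widehat\pi(D_j)/\pi(D_j)$. Summing over cells gives $\widehat\pi(w/\rho)\le w(R)M$. We obtain $M\le C+\delta\,w(R)M$, and $\delta\,w(R)\le1/2$.
\end{proof}

To pass from $\widehat\pi$ to fixed times we use \cite[Theorem 2.1]{LM}. It states that, for bounded drift and a bounded, H\"older continuous, uniformly elliptic diffusion matrix, the transition density $p^\delta$ of the Euler scheme satisfies
\begin{equation}\label{gauss}
C^{-1}t^{-N/2}e^{-C|y-z|^2/t}\le p^\delta_t(y,z)\le Ct^{-N/2}e^{-|y-z|^2/(Ct)}
\end{equation}
at grid times $0<t\le1$, with $C$ independent of $\delta$. We apply it after modifying the coefficients outside a fixed ball. This does not affect the chain killed on leaving that ball.

\begin{proof}[Proof of Proposition \ref{dom}]
By Lemma \ref{stat} there is a fixed $r_1\ge r_0+2$ with $\widehat\pi(B(0,r_1))\ge1/2$. Kill the chain on leaving $B(0,r_1+1)$. Let $y,z\in B(0,r_1)$ with $|y-z|\le\sqrt t$. By \eqref{gauss} and the strong Markov property, the killed density at the grid time $t$ is at least
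\[
ct^{-N/2}-C\sup_{s\le t}s^{-N/2}e^{-c/s}.
\]
This is at least $1$ for $t$ close to a small fixed number. Chaining a bounded number of such moves, and using invariance, we get $\widehat\pi(dy)\ge c\,dy$ on $B(0,r_1)$. Thus $H(k,y)=\PP_y(\widehat Y_k\in D_i)$ satisfies
\begin{equation}\label{mean}
\int_{B(0,r_0+2)}H(k,y)\,dy\le C\widehat\pi(D_i)\le C\pi(D_i)\qquad\text{for all }k .
\end{equation}

We may assume that $D_i$ misses $B(0,r_0+2)$, since otherwise $\pi(D_i)\ge c$. Let
\[
S_n=\sup\{H(k,y):k\ge0,\ |y|\le r_0+1-2^{-n}\},
\]
and let $n_0$ be the largest integer with $2^{-n_0-2}\ge\delta^{1/4}$. Conditioning on the first step and using \eqref{mean}, we get $S_{n_0}\le C\delta^{-N/2}\pi(D_i)\le C4^{Nn_0}\pi(D_i)$.

Now let $n<n_0$, $s=2^{-n-2}$ and $|y|\le r_0+1-2^{-n}$, and fix $\eta\in(0,1)$. Run the chain from $y$ for $\lceil\eta s^2/\delta\rceil$ steps, stopping it if it leaves $B(y,s)$. By Doob's inequality it leaves with probability at most $C_1\eta$, where $C_1$ does not depend on $\eta$. If it leaves, it lands in $B(y,2s)$ except with negligible probability. If it does not leave, it has not visited $D_i$, and its final density is at most $C(\eta s^2)^{-N/2}$. By \eqref{mean} and the strong Markov property,
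\[
S_n\le C\eta^{-N/2}2^{Nn}\pi(D_i)+C_1\eta\,S_{n+1}.
\]
Choose $\eta$ with $C_1\eta\le4^{-N}$ and iterate. This gives $S_0\le C\pi(D_i)$.
\end{proof}

\section{Examples and Counterexamples}\label{s6}
In this section the coefficients are bounded, (H1) and (H2) hold, and $x=0$. We do not assume (H3). For $h\ge0$ write
\[
\av h=\limsup_{n\to\infty}\frac1n\sum_{k<n}\E h(Y_{t_k}).
\]
Suppose $F$ is bounded below and grows at most exponentially, and $QF-F\le\delta(h_1-h_2)$ with $h_1,h_2\ge0$. Summing along the chain then gives $\av h_2\le\av h_1$.

We apply this to functions of one coordinate of the form $F(y)=\int_{-\infty}^ye^\phi$, where $\phi',\phi''$ are bounded and $\phi(y)=y$ for $y\le0$. Let $b$ and $a$ be the frozen coefficients of that coordinate, and $y_r=y+rb+\sqrt{2ra}\,\xi$. Then $QF-F=\int_0^\delta\E[e^{\phi(y_r)}(b+a\phi'(y_r))]\,dr$, and hence
\begin{equation}\label{drift}
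QF-F=\delta e^{\phi}\Big\{\big(1+O(\sqrt\delta)\big)(b+a\phi')+O\big(\sqrt\delta\,\phi^\sharp\big)\Big\},\qquad
\phi^\sharp(y):=\sup_{y'}|\phi''(y')|e^{-|y-y'|}.
\end{equation}
The implied constants depend only on bounds for $b$, $a$ and $\phi'$.

\begin{lemma}\label{avg}
Let $\psi$ be a gauge, and suppose that $b=0$ and $\sigma=I$ on $B(0,2)$. If $\av e^{\psi(|\cdot|)}\le C$ for all small $\delta$, then \eqref{mom} holds.
\end{lemma}
\begin{proof}
A limit point $\pi^\delta$ of the averaged laws is invariant for $Q$, and $\pi^\delta(e^{\psi(|\cdot|)})\le C$. As the coefficients are bounded, Taylor's formula gives $QW-W\ge\frac\delta2W-C\delta\one_{B(0,1)}$ everywhere, with $\kappa=1$. Hence $\pi^\delta(B(0,1))\ge c\,\pi^\delta(W)\ge c$.

Fix a bounded $f\ge0$ and $t_n\ge1$. For real $s<t_n$ and $|y|<2$, start a path from $y$ at time $s$. Let it move as $\sqrt2B$ until the next multiple of $\delta$, and as the Euler scheme afterwards. Let $H(s,y)$ be the mean of $f$ at time $t_n$. Until it leaves $B(0,2)$ the path moves exactly as $\sqrt2B$, so $\partial_sH+\Delta H=0$ by the strong Markov property.

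The parabolic Harnack inequality gives $Q^nf(0)\le CQ^{n+\lceil1/\delta\rceil}f(y)$ for $|y|\le1$. Integrating against $\pi^\delta$ gives $Q^nf(0)\le C\pi^\delta(f)$. This proves the bound for $t_n\ge1$. For $t_n<1$ it follows from the boundedness of the coefficients.
\end{proof}

\begin{example}\label{ex}
Consider $dX_t=-U'(X_t)\,dt+\sqrt2\,dB_t$ in $\R$, where $U$ is smooth, even, constant on $[-2,2]$, and
\[
U(y)=\sqrt y\,(1+9\sin^2\log y),\qquad y\ge3 .
\]
This potential has infinitely many wells, of unbounded depth. Take $\phi=U-\sqrt y/4$ for $y\ge3$. Then $b+\phi'=-1/(8\sqrt y)$ and $\phi^\sharp=O(y^{-3/2})$. By \eqref{drift}, symmetry and Lemma \ref{avg}, the bound \eqref{mom} holds with $\psi(r)=\sqrt r/2$. So Corollary \ref{cor} applies. The invariant law has no exponential moment, so by Note \ref{comments} condition i) fails for every $u$.
\end{example}

For bounded coefficients, \eqref{half} reads $\psi(\psi(R))/\log R\to\infty$. We now show that this condition cannot be weakened.

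\begin{theorem}\label{counter}
Let $\psi$ be a gauge with $\liminf_{R\to\infty}\psi(\psi(R))/\log R<\infty$, and let $\alpha>0$. There is an SDE in $\R^2$, started at $0$, which satisfies \textup{(H1)}, \textup{(H2)} with $p=0$, and \eqref{mom}, and for which
\[
\sup_{t\ge0}|\E\varphi_j(X_t)-\E\varphi_j(Y^{\delta_j}_t)|\ge\delta_j^\alpha
\]
for some steps $\delta_j\to0$ and some $\varphi_j\in C_b^\infty$ with $\|\varphi_j\|_{C^4_b}\le1$.
\end{theorem}

The gauge $\psi(r)=\log^2(e+r)-1$ is allowed, and then all polynomial moments of the scheme are uniformly bounded. In the construction, rare long excursions of the first coordinate push the second into a deep well. The scheme misjudges the frequency of these excursions, and therefore the mass of the well.

\begin{proof}
\emph{Construction.} Denote the coordinates by $(y,z)$. Let $U$ be smooth, even, constant on $[-2,2]$ and non-decreasing on $[0,\infty)$. For large $y$ let $U(y)=4\int\psi(sy)\eta(s)\,ds$, where $\eta$ is a smooth probability density supported in $[1,2]$. Then, for large $y$,
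\[
4\psi\le U\le8\psi,\qquad 0\le U'(y)\le C\psi(y)/y,\qquad|U''(y)|\le C/y .
\]
By assumption there are $R_j\to\infty$ such that $\lambda_j=\log R_j$ and $H_j=U(R_j)$ satisfy $\psi(3H_j)\le C_0\lambda_j$. Since $\psi$ is a gauge,
\[
\log H_j=o(\lambda_j),\qquad\lambda_j=o(H_j).
\]
In particular $\psi(r)/r\to0$, and $U=H_j+O(1)$ on $[R_j,R_j+4H_j]$. Passing to a subsequence, we may assume that $R_{j-1}\le\lambda_j$ and that $R_1$ is as large as needed. Let $\delta_j=R_j^{-m}$. The constants $m\ge4$ and $M\ge3$ are chosen later.

Let $\vartheta_j$ be cutoffs with uniformly bounded derivatives, equal to $1$ on $[R_j,R_j+40\lambda_j]$ and to $0$ at distance at least $1$ from this interval. For $y\ge0$ put
\[
g(y)=\sum_j\vartheta_j(y)\cos(y/\delta_j),\qquad a_1=1-g/2,\qquad b_1=a_1(g-U').
\]
Extend $a_1$ as an even function and $b_1$ as an odd function. Next define
\[
I_j=[R_j+H_j,R_j+3H_j],\qquad c_j=2H_j,\qquad d_j=3H_j-M\lambda_j ,
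\]
and let $I_j^+$ be the $1$-neighbourhood of $I_j$. Let $\Theta$ be a cutoff with bounded derivatives which equals $1$ on
\[
\bigcup_j\big(\R\times[c_j,d_j]\big)\cup\big(I_j\times[0,d_j]\big)
\]
and $0$ at distance at least $1$ from this set. Let $\zeta$ be a cutoff equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. For $y,z\ge0$ put $b_2=\zeta(z)(2\Theta(y,z)-1)$, and extend $b_2$ to be even in $y$ and odd in $z$. The SDE is
\[
dX^1=b_1(X^1)\,dt+\sqrt{2a_1(X^1)}\,dB^1,\qquad dX^2=b_2(X^1,X^2)\,dt+\sqrt2\,dB^2 .
\]
It satisfies (H1), and (H2) with $p=0$. The law of the scheme is invariant under the reflection of either coordinate.

\emph{Step 1: the first coordinate of the scheme.} Let $\epsilon=\jp y^{-1}+\sum_j\epsilon_j$, where $\epsilon_j=C\operatorname{sech}*\one_{\operatorname{supp}\vartheta_j}$ and $C$ is such that $\epsilon_j\ge2\vartheta_j$. Then $\epsilon$ is bounded, $|\epsilon'|\le\epsilon$, and $\int_0^y\epsilon\le C\log(2+y)$. For $y\ge1$ take $\phi=U-\int_0^y\epsilon$. There,
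\[
b_1+a_1\phi'=a_1(g-\epsilon)\le-\epsilon/4,\qquad\phi^\sharp\le C\epsilon .
\]
By \eqref{drift}, for all small $\delta$,
\begin{equation}\label{dr1}
QF-F\le\delta\big(C-\tfrac18\epsilon e^\phi\one_{\{y\ge1\}}\big).
\end{equation}
It follows that
\begin{equation}\label{first}
\av e^{2\psi(|y|)}\le C,\qquad \av\sum_je^{H_j}R_j^{-k_j}\one_{\{|y|\in I_j^+\}}\le C,
\end{equation}
where all $k_j$ equal a constant $C_1>0$ which does not depend on $m$ or $M$.

We claim that, when $\delta=\delta_j$, \eqref{first} holds with $k_j=-7$ for this one index $j$. Remove $\epsilon_j$ from $\epsilon$, and take $\phi=U-\int_0^y\epsilon+\frac14\int_0^y\vartheta_j^2$. Since $\one_{\operatorname{supp}\vartheta_j}\le CR_j\epsilon$, we now have $\phi^\sharp\le CR_j\epsilon$. On the support of $\vartheta_j$, $b_1+a_1\phi'=-\epsilon+\omega$, where
\[
\omega=\vartheta_j\Big(1-\frac{\vartheta_j^2}8+\frac\epsilon2\Big)\cos\frac y{\delta_j}-\frac{\vartheta_j^2}4\cos\frac{2y}{\delta_j}.
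\]
An integration by parts against the Gaussian kernel of $Q$ gains a factor $\delta_j$ and loses $\delta_j^{-1/2}$. So $|Q(e^\phi\omega)|\le C\sqrt{\delta_j}\,R_j\,\epsilon e^\phi$. Since $\sqrt{\delta_j}R_j\le1/R_j$, \eqref{drift} shows that $F+\delta e^\phi\omega$ satisfies \eqref{dr1}. On $I_j^+$,
\[
\epsilon e^\phi\ge cR_j^{-2}e^{-C\lambda_{j-1}}R_j^{10}e^{H_j}\ge R_j^7e^{H_j}
\]
(with $\lambda_0=0$), which proves the claim.

\emph{Step 2: the second coordinate of the scheme.} Let $K_j=[c_j-\lambda_j,d_j+\lambda_j]$. Choose a new $\phi=\phi(z)$, with $|\phi'|+|\phi''|\le C$, such that
\begin{itemize}
\item $\phi(c_j-\lambda_j)=H_j-k_j\lambda_j$, and $\phi'=-1-1/H_j$ on $K_j$;
\item $\phi'\le3/4$ on $[1,\infty)$, and $\phi'\ge1/3$ at distance at least $1$ from $\bigcup_jK_j$.
\end{itemize}
This is possible because the mean slope required before each $K_j$ is close to $1/2$.

For $z\in[c_j-1,d_j+1]$ we have $b_2+\phi'\le-1/H_j$ and $\phi^\sharp\le Ce^{-\lambda_j}\le1/H_j$. For all other $z\ge3$ we have $b_2+\phi'\le-1/4$, unless $|y|\in I_j^+$ and $z\le d_j+1$ for some $j$. In that case $e^\phi\le Ce^{H_j}R_j^{-k_j}$. By \eqref{drift},
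\[
QF-F\le\delta\Big(C+C\sum_je^{H_j}R_j^{-k_j}\one_{\{|y|\in I_j^+\}}-\frac cze^\phi\one_{\{z\ge3\}}\Big).
\]
So $\av[z^{-1}e^\phi\one_{\{z\ge3\}}]\le C$ by \eqref{first}.

Within distance $1$ of $K_j$ we have $z\le3H_j$ and $\phi\ge(M-k_j-2)\lambda_j-C$. Take $M=C_1+3C_0+3$. Then $\phi\ge3\psi-C$ there. Elsewhere $\phi'\ge1/3$, while the slope of $\psi$ tends to $0$, so this inequality holds on all of $[0,\infty)$. Hence $\av e^{2\psi(|z|)}\le C$. By \eqref{first}, subadditivity of $\psi$ and Lemma \ref{avg}, the moment bound \eqref{mom} holds.

When $\delta=\delta_j$ we have $k_j=-7$, so $z^{-1}e^\phi\ge R_j^{M+4}$ for all $z\ge c_j-1$. Therefore
\begin{equation}\label{upper}
\av\one_{\{|z|\ge c_j-1\}}\le CR_j^{-M-4}\qquad(\delta=\delta_j).
\end{equation}

\emph{Step 3: the SDE.} As in the proof of Corollary \ref{cor}, \eqref{mom} gives an invariant law $\pi$. By ellipticity the law of $X_t$ converges to $\pi$. In this step we start $X$ from $\pi$.

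Since $\int_0^yg=O(1)$, the diffusion $X^1$ has scale density comparable to $e^U$ and speed density comparable to $e^{-U}$. So the time $\varsigma=\inf\{t:|X^1_t|\ge R_j+2H_j\}$ satisfies
\[
\E\varsigma\le CR_je^{H_j},\qquad \PP(\varsigma=0)\le Ce^{-H_j/2}.
\]
By stationarity, $t\mapsto\PP(\varsigma\le t)$ is subadditive, and it is at least $1/2$ for $t\ge2\E\varsigma$. With $t_*=R_j^{-M-1}e^{H_j}$, we get
\[
\PP(0<\varsigma\le t_*)\ge cR_j^{-M-2}.
\]

On this event $|X^1_\varsigma|$ is the midpoint of $I_j$. On $I_j$ we have $a_1=1$ and $|b_1|\le CH_j/R_j$. So, with conditional probability $1-o(1)$, $|X^1|$ stays in $I_j$ for a further time $H_j^{3/2}$. Meanwhile the drift of $|X^2|$ is non-negative on $[0,3]$ and equal to $1$ on $[3,d_j]$. Thus $|X^2|$ reaches $[d_j,\infty)$ within this time with probability $1-o(1)$.

On $[c_j,d_j]$ the drift of $|X^2|$ is $1$ whatever the value of $X^1$. Apply It\^o's formula to $e^{c_j-z}$, cut off smoothly on $[d_j-1,d_j]$. It shows that the probability of descending from $[d_j,\infty)$ to $c_j$ within time $2t_*$ is at most $Ct_*e^{c_j-d_j}=C/R_j$. Looking at time $2t_*$, we conclude that
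\begin{equation}\label{lower}
\pi(|z|\ge c_j)\ge cR_j^{-M-2}.
\end{equation}

\emph{Conclusion.} Choose $\varphi_j$ with $c\one_{\{|z|\ge c_j\}}\le\varphi_j\le c\one_{\{|z|\ge c_j-1\}}$ and $\|\varphi_j\|_{C^4_b}\le1$. Average the weak error over grid times. By \eqref{upper} and \eqref{lower}, its supremum is at least $cR_j^{-M-2}=c\,\delta_j^{(M+2)/m}$ for large $j$. The constant $M$ does not depend on $m$, so it suffices to take $m>(M+2)/\alpha$.
\end{proof}

\appendix
\section{Auxiliary proofs}\label{app}
\begin{proof}[Proof of Lemma \ref{local}]
By ellipticity, $u_t$, $p_t$ and $\rho$ are smooth solutions of the backward, forward and stationary Kolmogorov equations respectively, and $\rho>0$.

Near a point $x$, substitute $y=x+s'a(x)^{1/2}z$ and rescale time by $s'^2$, where $s'\le1/w(x)$ for a large enough weight. By (H1) and (H2), on $|z|\le4$ the coefficients of the rescaled operator are within $1/2$ of those of the Laplacian in $C^2$ norm. Its adjoint has the same leading part and bounded lower order coefficients. The classical interior estimates \cite{GT,L} thus hold with constants depending only on $N$. We use the local maximum estimate, Harnack's inequality and the $L^q$ estimate of second derivatives for both operators. For $\cL$ we also use the Schauder estimate, applied to the equation and to its first derivatives. Undoing the substitution costs a factor $w(x)$.

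(a) Take $s'=s/w(x)$, and apply the local maximum and Schauder estimates.

(b) Apply (a) to $u_t$, and then to $\partial_tu_t=\cL u_t$. Now let $\|f\|_{C_b^2}\le1$ and $t\le1$. Started at $x$, the diffusion leaves $B(x,1)$ before time $t$ with probability at most $w(x)t$. So It\^o's formula gives $|u_t-f|\le wt$. Apply (a) with $s=\sqrt t$ to $u$ minus the affine Taylor polynomial of $f$ at $x$. This difference is $O(wt)$ on $\mathcal Z$, and the corresponding $g$ is $b\cdot\nabla f(x)$.

(c) Harnack's inequality and the $L^q$ estimate with $q>N$ give $|\nabla\rho|\le w\rho$. So $\rho$ varies by a bounded factor on a ball of radius $1/w(x)$, and $\rho\le w$.

For the lower bound, let $s\le4$, $h(y)=(1-|y-x|^2/s^2)^+$ and $k=C\jp x^{2p}$ with $C$ large. Then
\[
\cL h^k=kh^{k-2}\big((k-1)\nabla h\cdot a\nabla h+h\cL h\big).
\]
This is at least $ks^{-2}h^{k-2}$ outside $B(x,s/4)$, and at least $-k^2s^{-2}$ inside. From $\pi(\cL h^k)=0$ we obtain
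\[
\pi(B(x,2r))\le\exp(C\jp x^{2p})\,\pi(B(x,r)),\qquad r\le1 .
\]
Apply this along a chain of $O(\jp x)$ unit balls from $0$ to $x$. Then apply it $O(1+\log\jp x)$ more times to reach radius $1/w(x)$.

(d) For $f\ge0$, $t\ge1/8$ and $x,x'\in B(0,r_0)$, Harnack's inequality gives $\cP_tf(x)\le C\cP_{t+1}f(x')$. Integrating in $x'$ against $\pi$ gives $p_t\le C\rho$. For the derivatives, apply the $L^q$ estimate with $q>N+2$ to $p$ and then to $\partial_tp$, and use the Sobolev embedding.

(e) The $L^2$ estimate gives $\int_{D_i}|\nabla^2U|\le w(z_i)$. Hence $\pi(w|\nabla^2U|)\le\sum_iw(z_i)\pi(D_i)\le C$.

(f) With $\phi=\jp x^\kappa$, we have $\cL W/W=C_W^2\nabla\phi\cdot a\nabla\phi-C_W\cL\phi$. For $|x|\ge1$ this is at least $(cC_W^2-CC_W)\jp x^{4p}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
Write $\Phi=\Phi_r(y)$. The event $G^c$ contributes $(M_1+M_2)\nn$ to $\Lambda_r\phi(y)$. On $G$,
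\[
(a(y)-a(\Phi)):\nabla^2\phi(\Phi)=-\big((\Phi-y)\cdot\nabla\big)a(y):\nabla^2\phi(y)+O\Big(w(y)|\Phi-y|^2\sup_{D_y}|\phi|_3\Big),
\]
and the drift term has a similar expansion. Both $|\E[\Phi-y;G]|$ and $\E|\Phi-y|^2$ are at most $\delta w(y)$. This proves \eqref{step1}.

Let $\gamma$ be the Gaussian density of $\Phi$. Then
\[
\int w(z)\,\big|\nabla_z[(a(y)-a(z))\gamma(z)]\big|\,dz\le w(y),
\]
because $a(y)-a(z)$ contributes a factor $\sqrt r$ and $\nabla\gamma$ a factor $1/\sqrt r$. One integration by parts now gives \eqref{step2}.

Finally, let $1\le|y|\le R$. On $G$ we have $|\cL_{(y)}W(\Phi)-\cL W(y)|\le\delta^{1/4}w(y)W(y)$. Therefore
\[
QW(y)-W(y)=\int_0^\delta\E\big[\cL_{(y)}W(\Phi_r(y))\big]dr\ge\delta W(y)\big(1-\delta^{1/4}w(R)\big)-\nn\ge\frac\delta2W(y).\qedhere
\]
\end{proof}

\end{document}
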